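\documentclass[11pt]{article}

\usepackage[letterpaper,centering,margin=1.5in]{geometry}
\usepackage{mathptmx}
\usepackage[all]{xy}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Boole}{\mathrm{Boole}}
\newcommand{\Post}{\mathrm{Post}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

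\title{\bf Fractions, shear maps, and the algebraic~K-theory of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}
\begin{abstract}
\noindent
Bohmann and Szymik described the algebraic K-theory spectra of the Lawvere theories of Boolean algebras and Post algebras in terms of the units of localized sphere spectra. We give a proof of their theorem that uses no homology, no plus construction, and no mapping telescopes. It rests on two short lemmas: inverting the action of a commutative monoid preserves products, and when the $v$--fold sum map of a commutative monoid is invertible, so are certain translations.
\end{abstract}

Finite sets can be added and multiplied, and each operation has its own group completion. Addition gives the sphere spectrum~$\bbS$. Multiplication appears in the algebraic K-theory of Lawvere theories, because the sum of two finite Boolean algebras corresponds to the product of their sets of atoms. Bohmann and Szymik~\cite{BS} related the two completions as follows.

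\begin{theoremABC}\label{A}
The algebraic K-groups of the theory of Boolean algebras are given by $\rmK_*(\Boole)\cong\pi_*(\bbS)/2\text{\upshape--power torsion}$.
\end{theoremABC}

This follows from the case $v=2$ of their main result, which determines the whole K-theory spectrum of the theory $\Post_v$ of $v$--valued Post algebras. The purpose of this paper is to give a simpler proof of that result~(see Theorem~\ref{thm:main}). We write $E^\times$ for the spectrum of units of a commutative ring spectrum~$E$.

\begin{theoremABC}\label{B}
Let $v\geqslant2$ be an integer. The spectrum $\rmK(\Post_v)$ is the homotopy pullback of the diagram
\[
\rmH\bbZ\overset{v}{\longrightarrow}\rmH\bbZ[1/v]^\times\longleftarrow\bbS[1/v]^\times.
\]
\end{theoremABC}

Since the theories $\Post_v$ have equivalent categories of models, it follows that higher algebraic K-theory fails to be Morita invariant~(see Corollary~\ref{cor:Morita}).

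The proof in~\cite{BS}, which builds on an example of McDuff and Segal~\cite{McDS}, goes through homology. It models K-theory as the plus construction on a telescope of classifying spaces of symmetric groups, by means of the group completion theorem, and it identifies the homology of that telescope using Nakaoka's stability theorem. Comparisons of this kind go back to Tornehave and May~\cite[VII.5]{May}, where stability enters as a convergence hypothesis. The recent proof by Dubey and Ji~\cite{DJ} of the analogue for free modules also uses plus constructions and homological stability.

The work closest to ours is that of Ramzi and Yakerson~\cite{RY}, from which Theorem~\ref{B} can be deduced without homological stability. We follow the same plan, which is to invert~$v$ in the groupoid of finite sets before adjoining negatives. There are then two comparisons to make: one with the multiplicative localization~\cite[Sec.~4]{RY}, and one with the additive group completion~\cite[Sec.~2]{RY}. The first is formal and comes down to a statement about products. For the second, they prove a structure theorem, saying that a commutative monoid on which~$v$ is invertible is a simple space with uniquely $v$--divisible homotopy groups. They then invoke a criterion of Nikolaus~\cite{Nikolaus} for a telescope to be a group completion, and compute that telescope.

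Our contribution is the observation that the statement about products also yields the second comparison, when it is applied to the shear map $(y,z)\mapsto(y+z,z)$. The structure theorem, the telescope, and the criterion are then no longer needed. The one calculation that remains is a version of Eckmann's argument for spaces with a mean~\cite{Eckmann}. We prove both lemmas in full. Apart from them, the proof of Theorem~\ref{B} uses only Whitehead's theorem and the foundations of multiplicative infinite loop space theory, some form of which is already involved in writing down the map to~$\bbS[1/v]^\times$.

{\bf Outline.} Section~\ref{sec:setup} fixes the language and lists the foundations. Section~\ref{sec:products} contains the lemma on products. In Section~\ref{sec:shear}, we prove the lemma on translations and give the shear argument. The computation for Boolean and Post algebras is assembled in Section~\ref{sec:Post}.

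\section{Commutative monoids and semirings}\label{sec:setup}

We work in the $\infty$--category of spaces, which contains the groupoids. All limits and colimits are meant in the homotopical sense, and a {\em commutative monoid} is an $\mathrm{E}_\infty$--space. We write $M_a$ for the component of~$M$ given by $a\in\pi_0M$. An {\em inclusion of components} is a map that is an equivalence onto a union of components. Our references are~\cite{HA} and~\cite{GGN}.

A commutative monoid~$M$ is {\em grouplike} if $\pi_0M$ is a group. The functor~$\Omega^\infty$ identifies connective spectra with grouplike commutative monoids. The {\em group completion} $\eta\colon M\to M^\gp$ is the universal morphism to a grouplike commutative monoid, and $\rmK(M)$ denotes the connective spectrum with $\Omega^\infty\rmK(M)=M^\gp$. Group completion and~$\pi_0$ are left adjoints, and so they preserve pushouts of commutative monoids. Finite products of commutative monoids are also sums, so group completion preserves these as well.

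\begin{definition}[\cite{BS}]
The {\em algebraic K-theory} $\rmK(T)$ of a Lawvere theory~$T$ is the spectrum~$\rmK(M)$, where $M$ is the groupoid of finitely generated free $T$--models under the categorical sum.
\end{definition}

An {\em $M$--space} is a space with an action of~$M$, that is, a functor to spaces from the $\infty$--category~$\rmB M$ with one object and endomorphisms~$M$. Products and colimits of $M$--spaces are formed on underlying spaces, and $M$ itself generates all $M$--spaces under colimits. Restriction along a morphism $M\to N$ has a left adjoint $N\otimes_M-$. If $M\to N'$ is another morphism, then $N\otimes_MN'$ is the pushout of commutative monoids. The last two statements hold equally for the semirings below and their modules~\cite[3.2.4, 4.5.3]{HA}.

Let $\Fin[X]$ denote the free commutative monoid on a space~$X$. For a point, this is the groupoid~$\Fin$ of finite sets under disjoint union. By~\cite[Thm.~5.1]{GGN}, commutative monoids have a closed symmetric monoidal structure~$\otimes$ for which the functors $X\mapsto\Fin[X]$ and $M\mapsto\rmK(M)$ are symmetric monoidal. A {\em semiring} is a commutative algebra for this structure. The initial semiring is~$\Fin$, with the cartesian product as multiplication~\cite[Sec.~8]{GGN}. We use three standard consequences.
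\begin{enumerate}
\item[(S1)] Semiring maps $\Fin[M]\to A$ are the same as morphisms from the commutative monoid~$M$ to the multiplicative monoid of~$A$.
\item[(S2)] Modules over $\Fin[M]$ are the same as commutative monoid objects in $M$--spaces, naturally in~$M$. Both are functors from~$\rmB M$ to commutative monoids.
\item[(S3)] The functor~$\rmK$, formed with respect to addition, takes semirings to commutative ring spectra, and as such it is left adjoint to~$\Omega^\infty$.
\end{enumerate}

Finally, the spectrum~$E^\times$ is the connective spectrum given by the invertible components of the multiplicative monoid of~$\Omega^\infty E$. The ring spectrum~$\bbS[1/v]$ is characterized by its universal property: the space of maps of commutative ring spectra $\bbS[1/v]\to E$ is contractible if $v$ is a unit in~$\pi_0E$, and empty otherwise.

\section{Group completion and products}\label{sec:products}

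In this section, we prove the homotopical form of the fact that finitely many fractions have a common denominator. For a commutative monoid~$M$, let
\[
\rmL_M(X)=M^\gp\otimes_MX.
\]
This functor from $M$--spaces to $M^\gp$--spaces is a left adjoint. In particular, it preserves disjoint unions. The following lemma should be compared with~\cite[Sec.~4]{RY}, where internal mapping objects are used instead of pushouts.

\begin{lemma}\label{lem:products}
The functor~$\rmL_M$ preserves finite products.
\end{lemma}

\begin{proof}
Let $M\to N$ be a morphism of commutative monoids such that every element of~$\pi_0N$ is a summand of an element in the image of~$\pi_0M$. Then the pushout $M^\gp\otimes_MN$ is grouplike, because its monoid of components is generated by invertible elements. It therefore agrees with its group completion, and we get
\begin{equation}\label{eq:cofinal}
\rmL_M(N)\simeq M^\gp\otimes_{M^\gp}N^\gp\simeq N^\gp,
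\end{equation}
naturally in such~$N$. The case of the trivial monoid~$N$ shows that $\rmL_M$ preserves the empty product.

The source and target of the comparison map
\[
\rmL_M(X\times Y)\longrightarrow\rmL_M(X)\times\rmL_M(Y)
\]
preserve colimits in each variable, so it suffices to treat $X=Y=M$. The diagonal $M\to M\times M$ satisfies the hypothesis above, since $(x,y)+(y,x)=(x+y,x+y)$. By~\eqref{eq:cofinal}, the comparison map is then the equivalence $(M\times M)^\gp\to M^\gp\times M^\gp$.
\end{proof}

\section{Translations and shear maps}\label{sec:shear}

Fix an integer $v\geqslant2$, and let $\bbN[1/v]$ be the set of non-negative elements of~$\bbZ[1/v]$. Throughout this section, $M$ is a commutative monoid with $\pi_0M=(\bbN[1/v],+)$ whose $v$--fold sum map
\[
d\colon M\longrightarrow M,\qquad y\longmapsto y+\dots+y,
\]
is an equivalence. We show that group completion does not change the positive components of~$M$.

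For $a\leqslant b$ in~$\bbN[1/v]$, adding a point of~$M_{b-a}$ defines a {\em translation} $M_a\to M_b$. Up to homotopy, it is independent of the point, and composites of translations are translations.

\begin{lemma}\label{lem:translations}
For $0<a\leqslant b$, the translation $M_a\to M_b$ is an equivalence.
\end{lemma}

\begin{proof}
We begin with $b=va$. Choose a base point~$x$ in~$M_a$, let $\mu\colon(M_a)^v\to M_{va}$ be the sum, and base the target at $\mu(x,\dots,x)$. Let $t_i\colon M_a\to M_{va}$ be the restriction of~$\mu$ to the $i$--th factor, with $x$ in the other places. Thus $t_1$ is the translation. Fix $n\geqslant1$ and write homotopy groups multiplicatively. Since $d$ is the restriction of~$\mu$ to the diagonal, we have
\[
d_*(\alpha)=t_{1*}(\alpha)\cdots t_{v*}(\alpha)
\]
for all $\alpha\in\pi_nM_a$.

If $\sigma$ permutes the factors, then $\mu\sigma$ is freely homotopic to~$\mu$. Hence $\mu_*\sigma_*$ and~$\mu_*$ differ by the action of an element $\gamma\in\pi_1M_{va}$. As $\sigma$ fixes the diagonal, the element~$\gamma$ fixes the image of~$d_*$, which is all of~$\pi_nM_{va}$. It follows that $\mu_*\sigma_*=\mu_*$, so the homomorphisms $t_{i*}$ coincide, and
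\begin{equation}\label{eq:Eckmann}
d_*(\alpha)=t_{1*}(\alpha)^v=t_{1*}(\alpha^v).
\end{equation}
Since $d_*$ is bijective, the first expression shows that $t_{1*}$ is injective, and the second shows that it is surjective. By Whitehead's theorem, $t_1$ is an equivalence.

In general, choose~$k$ with $b\leqslant v^ka$ and consider the translations
\[
M_a\longrightarrow M_b\longrightarrow M_{v^ka}\longrightarrow M_{v^kb}.
\]
Both composites of two consecutive maps are equivalences, by iterating the first case. The middle map thus has a left and a right inverse. It is an equivalence, and therefore so is the first map.
\end{proof}

\begin{proposition}\label{prop:additive}
For $a>0$, the map $\eta\colon M_a\to M^\gp$ is the inclusion of a component.
\end{proposition}

\begin{proof}
Let $M$ act diagonally on $M\times M$. The map $y\mapsto(y,0)$ extends to a map of $M$--spaces
\[
s\colon M_a\times M\longrightarrow M\times M,\qquad(y,z)\longmapsto(y+z,z),
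\]
on the free $M$--space generated by~$M_a$. For every~$c$, the restriction
\[
M_a\times M_c\longrightarrow M_{a+c}\times M_c
\]
is a map over~$M_c$ that is a translation on fibers. By Lemma~\ref{lem:translations}, it is an equivalence. So $s$ is an equivalence onto the union of the components $M_b\times M_c$ with $b-c=a$. The diagonal action preserves the difference $b-c$, so the remaining components also form an $M$--space. In other words, $s$ is the inclusion of a summand in a disjoint union of $M$--spaces.

It follows that $\rmL_M(s)$ is an inclusion of components. Its source is the free $M^\gp$--space on~$M_a$, and its target is $M^\gp\times M^\gp$ by Lemma~\ref{lem:products}. It is the equivariant extension of $y\mapsto(\eta(y),0)$, namely
\[
M_a\times M^\gp\longrightarrow M^\gp\times M^\gp,\qquad(y,g)\longmapsto(\eta(y)+g,g).
\]
This is a map over the second factor. The induced map on the fibers over~$0$ is again an inclusion of components, and that map is $\eta\colon M_a\to M^\gp$.
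\end{proof}

\begin{remark}
Proposition~\ref{prop:additive} is a case of the main result of~\cite[Sec.~2]{RY}; only its proof is new. The calculation~\eqref{eq:Eckmann} is in essence Eckmann's~\cite{Eckmann}. It also appears in~\cite[Sec.~2]{RY}, where it is credited to Antieau, and the treatment of the element~$\gamma$ is as in~\cite[Sec.~1]{RY}. The diagonal action on $M\times M$ underlies Quillen's $S^{-1}S$ construction~\cite{Grayson, Lehner}, and invertibility of the shear map is a standard way to recognize groups~\cite[Prop.~1.1]{GGN}.
\end{remark}

\section{The theories of Boolean algebras and Post algebras}\label{sec:Post}

We now turn to the computation. For an integer $v\geqslant2$, the category of finitely generated free models of~$\Post_v$ is, by definition, opposite to the category of the sets $\{1,\dots,v\}^r$, for $r\geqslant0$, and all maps between them. Sums of free models correspond to cartesian products of these sets, and $\Post_2=\Boole$. Let $P\subseteq\Fin$ be the groupoid of finite sets whose cardinality is a power of~$v$, with the cartesian product. Passing to inverse bijections identifies~$P$ with its opposite, so that
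\[
\Omega^\infty\rmK(\Post_v)\simeq P^\gp.
\]
The monoid~$\pi_0P$ is free on the class of a set with $v$ elements. Hence $\rmK_0(\Post_v)\cong\bbZ$, with that class as generator.

\begin{theorem}[{\cite[Thm.~5.1]{BS}}]\label{thm:main}
Let $v\geqslant2$ be an integer. Then $\rmK(\Post_v)$ fits into a homotopy pullback square of spectra
\[
\xymatrix{
\rmK(\Post_v)\ar[r]\ar[d] & \bbS[1/v]^\times\ar[d]\\
\rmH\bbZ\ar[r]_-v & \rmH\bbZ[1/v]^\times,
}
\]
where the vertical maps are the $0$--truncations and the bottom map sends~$1$ to the unit~$v$. Consequently, $\rmK_*(\Post_v)\cong\pi_*(\bbS)/v\text{\upshape--power torsion}$.
\end{theorem}

This contains Theorems~\ref{A} and~\ref{B}. The proof passes through the semiring
\[
R=\Fin[P^\gp]\otimes_{\Fin[P]}\Fin,
\]
where the map $\Fin[P]\to\Fin$ corresponds to the inclusion of~$P$ under~(S1). It comes with a morphism from~$P^\gp$ to its multiplicative monoid.

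\begin{proposition}\label{prop:R}
The semiring~$R$ has the following properties.
\begin{enumerate}
\item[\upshape(1)] Its additive group completion~$\rmK(R)$ is the ring spectrum~$\bbS[1/v]$.
\item[\upshape(2)] We have $\pi_0R=\bbN[1/v]$, and the map $P^\gp\to R$ is an inclusion of components.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a commutative ring spectrum. The semiring~$R$ is a pushout and $\Fin$ is initial. By~(S3) and~(S1), a ring map $\rmK(R)\to E$ is therefore the same as an extension over~$P^\gp$ of the multiplicative morphism $P\to\Fin\to\Omega^\infty E$. The space of these extensions is contractible if $P$ lands in the units, that is, if $v$ is invertible in~$\pi_0E$. Otherwise it is empty. This proves~(1).

The functor~$\rmL_P$ preserves finite products by Lemma~\ref{lem:products}, and so does its right adjoint, the restriction. Their adjunction thus lifts to commutative monoid objects. By~(S2), the lifted right adjoint is restriction of modules along $\Fin[P]\to\Fin[P^\gp]$, so the lift of~$\rmL_P$ is extension of scalars. Hence the canonical map
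\[
P^\gp\otimes_P\Fin=\rmL_P(\Fin)\longrightarrow R
\]
is an equivalence. On components, this says that the semiring map $\bbN[1/v]\to\pi_0R$ is bijective.

A natural number~$m$ is a power of~$v$ if and only if $vm$ is. Therefore $\Fin$ is the disjoint union of two $P$--spaces, namely $P$ and its complement. Applying~$\rmL_P$, we find that $P^\gp=\rmL_P(P)\to\rmL_P(\Fin)\simeq R$ is an inclusion of components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:R}(1), additive group completion is a map of semirings $\eta\colon R\to\Omega^\infty\bbS[1/v]$. We get morphisms
\begin{equation}\label{eq:composite}
P^\gp\longrightarrow R\overset{\eta}{\longrightarrow}\Omega^\infty\bbS[1/v]
\end{equation}
of commutative monoids under multiplication. The source is grouplike, so the composite lands in the units and defines a map of spectra
\[
f\colon\rmK(\Post_v)\longrightarrow\bbS[1/v]^\times.
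\]
It sends the generator of~$\rmK_0(\Post_v)$ to~$v$. Together with its $0$--truncation, the map~$f$ forms the square in the statement.

Both maps in~\eqref{eq:composite} are equivalences on the components of the multiplicative identity. For the first, this is Proposition~\ref{prop:R}(2). For the second, distributivity shows that the $v$--fold sum map of~$R$ is multiplication by the unit~$v$, which is an equivalence. As $\pi_0R=\bbN[1/v]$, we can apply Proposition~\ref{prop:additive} to the additive monoid of~$R$, with $a=1$. Thus $f$ is an isomorphism on~$\pi_n$ for all $n\geqslant1$. It induces an equivalence between the fibers of the vertical maps, and the square is a pullback.

In particular, $\rmK_n(\Post_v)\cong\pi_n(\bbS)[1/v]$ for $n\geqslant1$. The groups $\pi_n(\bbS)$ are finite in these degrees~\cite{Serre}, so inverting~$v$ amounts to dividing out the $v$--power torsion. In degree~$0$, both sides of the asserted formula are~$\bbZ$.
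\end{proof}

\begin{corollary}[\cite{BS}]\label{cor:Morita}
Lawvere theories with equivalent categories of models can have different higher algebraic K-groups.
\end{corollary}

\begin{proof}
The theories $\Post_2$ and $\Post_3$ have equivalent categories of models~\cite[Sec.~3]{Dukarm}. Since $\pi_1(\bbS)\cong\bbZ/2$, we have $\rmK_1(\Post_2)=0$ and $\rmK_1(\Post_3)\cong\bbZ/2$.
\end{proof}

\begin{remark}
The argument applies to any semiring~$A$ with $\pi_0A=\bbN$. Let $P\subseteq A$ consist of the components of the powers of~$v$, and set $R=\Fin[P^\gp]\otimes_{\Fin[P]}A$. The same steps identify $\rmK(R)$ with $\rmK(A)[1/v]$ and give a map $\rmK(P)\to\rmK(A)[1/v]^\times$ that is an isomorphism on homotopy groups in positive degrees. For the semiring of finitely generated free modules over a non-zero commutative ring, this recovers the comparison for the powers of a prime in~\cite{DJ}, again without homological stability.
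\end{remark}

\end{document}
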